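# The Generalized Fitting Subsystem of a $p$-Local Compact Group

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the main structure theorems of Chermak's *Finite localities III* [Ch1] from finite $p$-groups to discrete $p$-toral groups, in the language of fusion systems. Saturated fusion systems over such groups were introduced by Broto, Levi and Oliver [BLO1]. They include the fusion systems of finite groups, of compact Lie groups, of $p$-compact groups, and of finite loop spaces [BLO2], along with exotic systems, both finite and infinite.

For finite $p$-groups, the theory of centralizers, components and $E$-balance is due to Aschbacher [As2]. Its form for localities is due to Chermak [Ch1] and Henke [He2], and the two forms are identified in [CH]. An extension of Chermak's methods to the compact case was proposed by Gonzalez [Go]. An infinite Fitting theory is the announced aim of the third part of the series begun in [CG] and [Ch2], which to our knowledge has not appeared.

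Throughout, $\mathcal F$ is a saturated fusion system over a discrete $p$-toral group $S$. The underlying group $U$ of a subsystem $\mathcal E$ is called its *support*. We say that $\mathcal E$ *centralizes* $X\le S$ if $[U,X]=1$ and every $\mathcal E$-morphism $P\to U$ extends to an $\mathcal F$-morphism on $PX$ which is the identity on $X$. Two subsystems *commute* if each centralizes the support of the other.

**Theorem A.** *Let $\mathcal E$ be a normal subsystem of $\mathcal F$, and let $C_S(\mathcal E)$ be the set of all $x\in S$ such that $\mathcal E$ centralizes $\langle x\rangle$. Then $C_S(\mathcal E)$ is a strongly closed subgroup of $S$. It is the support of a normal subsystem $C_{\mathcal F}(\mathcal E)$ which commutes with $\mathcal E$, and which contains every saturated subsystem that commutes with $\mathcal E$.*

Let $\mathfrak{foc}(\mathcal E)$ be the subgroup generated by all $x^{-1}(x\phi)$ with $\phi$ in $\mathcal E$. Call $\mathcal E$ *perfect* if this subgroup is its support. A saturated system $\mathcal K$ is *quasisimple* if it is non-trivial and perfect, and if it centralizes the support of each of its proper normal subsystems (compare [Ch1, 8.1 and 8.2]). A *component* of $\mathcal F$ is a subnormal quasisimple subsystem.

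**Theorem B.** *$\mathcal F$ has only finitely many components. They commute with one another and centralize $O_p(\mathcal F)$. Their product $E(\mathcal F)$ is normal in $\mathcal F$, as is*
$$F^*(\mathcal F)=O_p(\mathcal F)E(\mathcal F),$$
*and we have $C_S(F^*(\mathcal F))\le O_p(\mathcal F)$. Further, the support $T$ of $F^*(\mathcal F)$ has finite index in $S$, and $N_{\mathcal F}(T)$ is constrained.*

Here *constrained* means that the largest normal subgroup is self-centralizing. In particular, $\mathcal F$ is constrained if and only if it has no components. The third theorem is $E$-balance.

**Theorem C.** *Let $X\le S$ be fully normalized in $\mathcal F$. Then every component of $N_{\mathcal F}(X)$ is contained in $E(\mathcal F)$.*

The proofs cited above pass through groups, either models of constrained subsystems or normalizers in a locality. Ours use neither models nor linking systems, and they do not appeal to the finite case. They rest on a description of normal subsystems by $p'$-automorphisms alone (2.1), which is a variant of the normal maps of Aschbacher [As1] and the weakly normal maps of Craven [Cr].

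For finite $S$ the theorems are known, and what we offer there is a short proof. For infinite $S$ we do not construct regular localities, so part of the program of [CG] remains. Nor do we treat the other infinite $p$-groups allowed in [CG], such as unipotent groups.

## Section 1: Preliminaries

Mappings are written on the right. Write $c_x$ for conjugation by $x$, and set $[x,\alpha]=x^{-1}(x\alpha)$ and $\alpha^\psi=\psi^{-1}\alpha\psi$. The order $|P|$ of a discrete $p$-toral group is the pair consisting of its rank and its number of components, ordered lexicographically. A proper subgroup has smaller order. A subgroup is *good* in a fusion system if it is fully automized and receptive. We write $\mathcal F^{cr}$ for the set of centric radical subgroups.

**Proposition 1.1.**

(a) *$S$ is locally finite, solvable and artinian, and $P<N_Q(P)$ whenever $P<Q\le S$. Each $Out_{\mathcal F}(P)$ is finite, so that Sylow's theorem holds in all subgroups of $Aut_{\mathcal F}(P)$.*

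(b) *There is a monotone idempotent operation $P\mapsto P^\bullet\ge P$ whose values fall into finitely many $S$-classes. Each $\mathcal F$-morphism $\phi$ on $P$ extends uniquely to an $\mathcal F$-morphism on $P^\bullet$, and the extension has image $(P\phi)^\bullet$.*

(c) *Every $\mathcal F$-morphism is a composite of restrictions of automorphisms of fully normalized members of $\mathcal F^{cr}$.*

(d) *A fusion system $\mathcal D$ over a discrete $p$-toral group $U$ is saturated if and only if it satisfies the continuity axiom and each subgroup is conjugate to a good one. For any $\mathcal D$, let $Q$ be conjugate to a good subgroup and let $K\le Aut(Q)$. Then $(Q,K)$ is conjugate to a pair $(Q^*,K^*)$ with $Q^*$ fully $K^*$-normalized. For any such pair, $Q^*$ is receptive and $Aut_U(Q^*)\cap K^*$ is a Sylow subgroup of $Aut_{\mathcal D}(Q^*)\cap K^*$. Every $\mathcal D$-isomorphism $(Q,K)\to(Q^*,K^*)$ extends to $QN_U^K(Q)$ after composition with a member of $Aut_{\mathcal D}(Q^*)\cap K^*$.*

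(e) *$N_{\mathcal F}(X)$, $C_{\mathcal F}(X)$ and $\mathcal F/X$ are saturated if $X$ is, respectively, fully normalized, fully centralized, or weakly closed.*

*Proof.* For (a) through (c) see [BLO1, 1.2, 1.8, 2.3, 3.2, 3.3 and 3.6]. For (d) and (e) see [BLO2, 1.8, 2.2 and 2.3] and [BLO3, Section 1]. ∎

By (b) we have $C_S(P)=C_S(P^\bullet)$. *Induction on $P$* will always mean downward induction on $|P^\bullet|$. By (d), any $P$ can be carried to a fully normalized conjugate by a morphism defined on $N_S(P)$. If a $p'$-automorphism extends to an $\mathcal F$-automorphism of a larger subgroup, we take the extension to be a $p'$-element, by passing to its $p'$-part.

**Lemma 1.2.**

(a) *A $p'$-automorphism of a group $H$ which centralizes a normal $p$-subgroup $N$ and the quotient $H/N$ is trivial.*

(b) *If $C_R(Q)\le Q\le R\le S$, then a $p'$-automorphism of $R$ which centralizes $Q$ is trivial.*

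(c) *Let $Q\in\mathcal F^{cr}$ normalize $Y\le S$. If $Aut_Y(Q)$ lies in a normal $p$-subgroup of $Aut_{\mathcal F}(Q)$, then $Y\le Q$.*

*Proof.* In (a) we have $x\alpha^n=x[x,\alpha]^n$. In (b), set $C=C_R(\alpha)$. Then $[N_R(C),\alpha]\le C_R(C)\le C$, so $N_R(C)=C$ by (a), and $C=R$. In (c) we get $N_Y(Q)\le Q$, so $Q$ is its own normalizer in $QY$. ∎

**Definition 1.3.** Let $\mathcal E$ be a subsystem over a strongly closed subgroup $U$. It has the *Frattini property* if each $\mathcal F$-morphism between subgroups of $U$ is an $\mathcal E$-morphism followed by a restriction of a member of $Aut_{\mathcal F}(U)$. It is *weakly normal* if it is saturated and $Aut_{\mathcal F}(U)$-invariant and has the Frattini property. It is *normal* if, in addition, each member of $Aut_{\mathcal E}(U)$ extends to some $\alpha\in Aut_{\mathcal F}(UC_S(U))$ with $[C_S(U),\alpha]\le U$.

For weakly normal $\mathcal E$ we have $Aut_{\mathcal E}(P)^\psi=Aut_{\mathcal E}(P\psi)$ for every $\mathcal F$-morphism $\psi$ on $P\le U$.

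When a strongly closed subgroup $U$ is given, set $\bar P=P^\bullet\cap U$ for $P\le U$. If $P=\bar P<R\le U$, then $|R^\bullet|>|P^\bullet|$.

**Lemma 1.4.**

(a) *Let $\mathcal E$ be an $Aut_{\mathcal F}(U)$-invariant subsystem over a strongly closed subgroup $U$. Suppose, for each fully normalized $P\le U$, that $Aut_U(P)$ is a Sylow subgroup of some normal subgroup of $Aut_{\mathcal F}(P)$ contained in $Aut_{\mathcal E}(P)$. Then $\mathcal E$ has the Frattini property.*

(b) *A weakly normal subsystem is weakly normal in every intermediate saturated subsystem. For $X$ fully normalized, $C_{\mathcal F}(X)$ is weakly normal in $N_{\mathcal F}(X)$.*

(c) *Let $\mathcal E$ be weakly normal in $\mathcal F$, with support $U$. An $Aut_{\mathcal F}(U)$-invariant weakly normal subsystem of $\mathcal E$ is weakly normal in $\mathcal F$.*

*Proof.* The morphisms having the form required in (a) are closed under composition, inversion and restriction. Argue by induction on the source $P$, where we may assume $P=\bar P<U$. Using morphisms defined on normalizers, we reduce to an automorphism of a fully normalized $P$. By the Frattini argument we may assume that it normalizes $Aut_U(P)$. It then extends to $N_U(P)$, and (a) follows.

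A subgroup of $U$ which is fully normalized in the ambient system is fully normalized in every subsystem over $U$. Thus (a) applies to any saturated $Aut_{\mathcal F}(U)$-invariant subsystem whose automizers are normal in those of $\mathcal F$. This yields (b). Point (c) is immediate from the Frattini property. ∎

**Lemma 1.5.** *Let $\mathcal D$ be a fusion system with an operation $P\mapsto P'\ge P$ such that each morphism $\phi$ on $P$ extends uniquely to $P'$, with image $(P\phi)'$. If $P'$ has a good conjugate, then so does $P$.*

*Proof.* Let $K$ be the stabilizer of $P$ in $Aut(P')$, and take $P'$ to be fully $K$-normalized. Restriction identifies $Aut_{\mathcal D}(P')\cap K$ with $Aut_{\mathcal D}(P)$, so $P$ is fully automized. If $\phi$ is an isomorphism onto $P$, with extension $\phi'$, then $N_\phi\le N_{\phi'}$ by uniqueness. Thus $P$ is receptive. ∎

Call $P\le U$ *$U$-centric* if $C_U(P_1)\le P_1$ for all $\mathcal F$-conjugates $P_1$ of $P$. If $\mathcal E$ is weakly normal over $U$, these are the $\mathcal E$-centric subgroups.

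**Lemma 1.6.**

(a) *If $U$ is strongly closed and $Q\in\mathcal F^{cr}$, then $Q\cap U$ is $U$-centric.*

(b) *The support $U$ of a perfect saturated system is generated by the groups $[P,\beta]$, where $P$ is centric and $\beta$ is a $p'$-automorphism of $P$ in that system.*

*Proof.* In (a), which is the argument of [Ch1, 2.6], take $P=Q\cap U$ to be fully normalized. The group $N_{C_U(P)}(Q)$ centralizes $P$ and $Q/P$, so $C_U(P)\le P$ by 1.2. The same then holds for all conjugates of $P$.

In (b), the given groups generate a normal subgroup $H$ of $U$, and $U=H[U,U]$ by 1.1(c). As $U$ is solvable, $H=U$. ∎

## Section 2: Normal data

Fix a strongly closed subgroup $U$. Let $\Delta_U$ be the set of all $Q\le S$ such that $C_S(Q_1\cap U)\le Q_1$ for every $\mathcal F$-conjugate $Q_1$ of $Q$. This set consists of centric subgroups and is closed under conjugacy and overgroups. It contains
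$$\widetilde P:=PC_S(P)$$
for each fully centralized $P\le U$. If $U\le U_1$, with $U_1$ strongly closed, then $\Delta_U\subseteq\Delta_{U_1}$.

**Definition 2.1.** A *normal datum* over $U$ assigns to each $Q\in\Delta_U$ a group $A(Q)\le Aut_{\mathcal F}(Q)$, subject to the following conditions.

(N1) $Aut_U(Q)\le A(Q)$, $[Q,A(Q)]\le U$, and $A(Q)^\psi=A(Q\psi)$ for every $\mathcal F$-morphism $\psi$ on $Q$.

(N2) Let $Q\le R$ be members of $\Delta_U$, and let $\alpha$ be a $p'$-element of $Aut_{\mathcal F}(R)$ which normalizes $Q$. Then $\alpha\in A(R)$ if and only if $\alpha|_Q\in A(Q)$.

Fix such a datum. For fully centralized $P\le U$, let $B(P)$ be generated by the restrictions to $P$ of those $p'$-elements of $A(\widetilde P)$ which normalize $P$. Every $p'$-element of $B(P)$ is such a restriction. An isomorphism between fully centralized subgroups extends to the groups $\widetilde P$. We may therefore define $B(P)$ for all $P\le U$ so that $B(P)^\psi=B(P\psi)$.

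**Lemma 2.2.**

(a) *Let $Q\in\Delta_U$, let $\alpha$ be a $p'$-element of $A(Q)$, and let $P\le U$ be an $\alpha$-invariant normal subgroup of $Q$. Then $\alpha|_P\in B(P)$.*

(b) *Let $P\le U$ be fully centralized and let $R\le N_S(P)$. Each $p'$-element of $B(P)$ which normalizes $Aut_R(P)$ extends to a $p'$-element of $A(\widetilde PR)$.*

*Proof.* With $(P,Q,\alpha)$ as in (a), we first show:

(\*) Let $Y\le N_S(P)\cap N_S(Q)$. Suppose that $\alpha|_P$ normalizes $Aut_Y(P)$, and that $Aut_Y(Q)$ contains a Sylow subgroup of $C_{Aut_{\mathcal F}(Q)}(P)$. Then $\alpha|_P$ extends to a $p'$-element of $A(QY)$.

Set $H=N_{A(Q)}(P)Aut_Y(Q)$. The group $C_H(P)Aut_Y(Q)$ is $\alpha$-invariant and has $Aut_Y(Q)$ as a Sylow subgroup. Hence $\alpha k$ normalizes $Aut_Y(Q)$ for some $k\in C_H(P)$. The $p'$-part of $\alpha k$ agrees with $\alpha$ on $P$. It lies in $A(Q)$, since $H/N_{A(Q)}(P)$ is a $p$-group. As $Q$ is centric it extends to $QY$, and (N2) gives (\*).

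If $P$ is fully centralized, then $\widetilde P$ is fully $K$-normalized for $K=C_{Aut(\widetilde P)}(P)$. So (\*) applies with $Q=\widetilde P$ and $Y=RC_S(P)$, and yields (b).

For (a), consider all triples as in (a) in which $(P,\alpha|_P)$ is $\mathcal F$-conjugate to the given pair. Choose one with $|Q^\bullet|$ maximal. By (N2) we may assume $Q=N_{Q^\bullet}(P)$. Move $Q$ so that it is fully $K$-normalized for $K=C_{Aut(Q)}(P)$. Then use a morphism on $N_S(P)$ to make $P$ fully normalized as well.

Now (\*) applies with $Y=N_{C_S(P)}(Q)$, and maximality gives $Y\le Q$. Hence $\widetilde P\le Q$, and $\alpha$ restricts to a member of $A(\widetilde P)$ by (N2). ∎

**Lemma 2.3.** *Let $P\le U$ be fully normalized. Then $D(P):=B(P)Aut_U(P)$ is normal in $Aut_{\mathcal F}(P)$, and has $Aut_U(P)$ as a Sylow subgroup.*

*Proof.* Apply Puig's hyperfocal subgroup theorem to the image of $B(P)$ in the finite group $Out_{\mathcal F}(P)$. Modulo $Inn(P)$, the Sylow subgroup $B(P)\cap Aut_S(P)$ is then generated by commutators $[c_x,\beta]$. Here $x\in R\le N_S(P)$, and $\beta$ is a $p'$-element of $B(P)$ which normalizes $Aut_R(P)$. By 2.2(b) and (N1), such a commutator is conjugation by an element of $U$. This proves the second assertion.

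Let $N$ be the image of $N_{A(\widetilde P)}(P)$ in $Aut_{\mathcal F}(P)$. It is a normal subgroup containing $Aut_U(P)$, and $N/B(P)$ is a $p$-group. Let $R$ be the preimage of $N$ in $N_S(P)$. By the Frattini argument, $Aut_{\mathcal F}(P)$ is the product of $B(P)$ with the normalizer of $Aut_R(P)$. Members of that normalizer extend to $R$, and so they normalize $R\cap U=N_U(P)$. Thus $D(P)$ is normal. ∎

Define $D(P)$ for all $P\le U$ so that $D(P)^\psi=D(P\psi)$. Then $Aut_U(P)\le D(P)$. The $p'$-elements of $D(P)$ lie in $B(P)$, and its $p$-elements are $\mathcal F$-conjugate to maps $c_u$ with $u\in U$.

**Lemma 2.4.** *Let $P\le R\le U$.*

(a) *If $P\trianglelefteq R$ or $R=\bar P$, then $N_{D(R)}(P)$ restricts into $D(P)$.*

(b) *Each member of $D(P)$ extends to a member of $D(\bar P)$.*

(c) *Suppose that $P$ is fully normalized and that $PC_U(P)\le R\le N_U(P)$. Then each $\beta\in D(P)$ which normalizes $Aut_R(P)$ extends to a member of $D(R)$.*

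*Proof.* It suffices to consider $p$-elements and $p'$-elements.

For $p$-elements, (a) and (b) follow from the remark preceding the lemma. In (c), some $\gamma\in D(P)$ conjugates $\langle\beta\rangle Aut_R(P)$ into $Aut_U(P)$. Extend $\gamma$ to an $\mathcal F$-morphism on $R$. Then $\beta^\gamma=c_u$, where $u\in U$ normalizes $R\gamma$. Conjugating $c_u$ back to $R$ gives the required extension.

Now consider $p'$-elements. In (a) and (b), take the larger subgroup to be fully centralized. The case $P\trianglelefteq R$ follows from 2.2(a) with $Q=\widetilde R$. The assertions about $\bar P$ follow from 1.1(b) and (N2), applied to $PC_S(P)\le\bar PC_S(P)$. In (c), 2.2(b) gives an extension in $A(\widetilde PR)$. It normalizes $\widetilde PR\cap U=R$, and 2.2(a) applies. ∎

**Theorem 2.5.** *Let $\mathcal E$ be the fusion system over $U$ generated by the groups $D(P)$. Then $\mathcal E$ is normal in $\mathcal F$, and $Aut_{\mathcal E}(P)=D(P)$ for all $P\le U$. Moreover, $\mathcal E$ is generated by the $Aut_{\mathcal F}(U)$-conjugates of the groups $D(P)$ with $P$ fully normalized and $U$-centric.*

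*Proof.* The system $\mathcal E$ is $Aut_{\mathcal F}(U)$-invariant, and it has the Frattini property by 1.4(a) and 2.3. By 2.4(b), each $\mathcal E$-morphism on $P$ extends in $\mathcal E$ to $\bar P$. If $P$ is the union of a chain of subgroups $P_n$, then $P\le\bar P_n$ for some $n$. So the continuity axiom for $\mathcal E$ follows from that for $\mathcal F$ and the uniqueness in 1.1(b). We show by induction on $P$:

(1) $Aut_{\mathcal E}(P)=D(P)$, and $P$ is $\mathcal E$-conjugate to a subgroup which is good in $\mathcal E$.

By 1.5 and 2.4(a) we may assume $P=\bar P$. The case $P=U$ is given by 2.3, so let $P<U$. Since (1) is invariant under $\mathcal F$-conjugacy, we may take $P$ to be fully normalized in $\mathcal F$.

Call an $\mathcal E$-conjugate $P_1$ of $P$ *full* if $|N_U(P_1)|=|N_U(P)|$. The Frattini property gives:

(2) Each $\mathcal E$-conjugate $P_0$ of $P$ is carried to a full conjugate by an $\mathcal E$-morphism on $N_U(P_0)$.

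Call an isomorphism $P_1\to P_2$ between full conjugates *tame* if it is a member of $D(P_1)$ followed by the restriction of an $\mathcal E$-isomorphism $N_U(P_1)\to N_U(P_2)$. Tame maps are closed under composition and inversion. Tame automorphisms of $P_1$ lie in $D(P_1)$, by (1) for $N_U(P_1)$ and by 2.4(a). The next step is modelled on [BCGLO, Section 2].

(3) Let $P_1$ be full, let $P_1<R_1\le N_U(P_1)$, and let $\phi$ be an $\mathcal E$-morphism on $R_1$ such that $P_2=P_1\phi$ is full. Then $\phi|_{P_1}$ is tame.

Use induction on $R_1$, and set $R_2=R_1\phi$. After extending $\phi$ we may assume that $R_i=N_{\bar R_i}(P_i)$ for $i=1,2$. If $R_1=N_U(P_1)$ there is nothing to prove. Otherwise each of the groups $M_i=N_U(P_i)\cap N_U(R_i)$ properly contains $R_i$, and so $|M_i^\bullet|>|R_i^\bullet|$.

Since (1) holds for $R_1$, we may apply 1.1(d) in $\mathcal E$ to the stabilizer of $P_1$ in $Aut(R_1)$. This gives a pair $(P_3,R_3)$ and $\mathcal E$-morphisms $\chi_i$ on $M_i$ which carry $(P_i,R_i)$ to $(P_3,R_3)$. By (2) we may take $P_3$ to be full. Each $\chi_i|_{P_i}$ is tame by induction. The map $\chi_1^{-1}\phi\chi_2$ lies in $D(R_3)$, and so restricts into $D(P_3)$. This proves (3).

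An $\mathcal E$-isomorphism between conjugates of $P$ is a composite of steps. Each step, with source $P_0$, either lies in $D(P_0)$ or extends to a subgroup of $N_U(P_0)$ which properly contains $P_0$. So by (2) and (3), all $\mathcal E$-isomorphisms between full conjugates are tame. Hence $Aut_{\mathcal E}(P)=D(P)$, and $P$ is fully automized in $\mathcal E$. Also, the full conjugate in (2) may be taken to be $P$.

To prove that $P$ is receptive, it now suffices to extend each $\beta\in D(P)$ to $N_\beta$. Apply Alperin's theorem in the finite group $D(P)/Inn(P)$. It gives $\beta=\beta_1\cdots\beta_n$, where $\beta_i\in D(P)$ normalizes a subgroup $Aut_{R_i}(P)$ of $Aut_U(P)$ containing the conjugate of $Aut_{N_\beta}(P)$ by $\beta_1\cdots\beta_{i-1}$. Take $R_i\ge PC_U(P)$. The extensions given by 2.4(c) then compose to a morphism on $N_\beta$.

Thus (1) holds, and $\mathcal E$ is weakly normal. It is normal because each member of $D(U)$ extends to a member of $A(\widetilde U)$.

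Let $\mathcal E'$ be generated by the groups in the last assertion. We show by induction that $Aut_{\mathcal E}(P)$ lies in $\mathcal E'$ for each $U$-centric $P$. We may assume $P=\bar P<U$. By induction and 1.1(c), every $\mathcal E$-morphism on $N_U(P)$ is in $\mathcal E'$. One of these carries $P$ to an $Aut_{\mathcal F}(U)$-conjugate of a fully normalized subgroup, which completes the induction. Now $\mathcal E'=\mathcal E$ by 1.1(c). ∎

The formula in the next result is adapted from Henke [He1].

**Proposition 2.6.** *Let $\mathcal E$ be weakly normal over $U$. Then*
$$A_{\mathcal E}(Q)=\{\alpha\in Aut_{\mathcal F}(Q)\mid [Q,\alpha]\le U,\ \alpha|_{Q\cap U}\in Aut_{\mathcal E}(Q\cap U)\}$$
*defines a normal datum. Its normal subsystem is contained in $\mathcal E$, and is equal to $\mathcal E$ if $\mathcal E$ is normal.*

*Proof.* Condition (N1) and one direction of (N2) are clear. Let $Q$, $R$ and $\alpha$ be as in (N2), with $\alpha|_Q\in A_{\mathcal E}(Q)$. The $\alpha$-invariant intermediate subgroups on which $\alpha$ lies in $A_{\mathcal E}$ are closed under increasing unions, by continuity. Passing to a maximal one and its normalizer in $R$, we may assume $Q\trianglelefteq R$. We may also assume that $P=Q\cap U$ is fully normalized.

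For $x\in R$, conjugation by $[x,\alpha]$ on $P$ lies in $Aut_{\mathcal E}(P)\cap Aut_S(P)=Aut_U(P)$. So $[x,\alpha]\in UC_S(P)\le UQ$. As $[Q,\alpha]\le U$, 1.2(a) yields $[R,\alpha]\le U$.

Set $P_1=R\cap U$. Since $P$ is $\mathcal E$-centric, $\alpha|_P$ extends to some $\beta\in Aut_{\mathcal E}(P_1)$. The centralizer of $P$ in $Aut_{\mathcal F}(P_1)$ is a $p$-group by 1.2(b). Thus $\alpha|_{P_1}$ is a $p$-element modulo $Aut_{\mathcal E}(P_1)$, and so it lies in $Aut_{\mathcal E}(P_1)$. This proves (N2).

The resulting subsystem $\mathcal E_0$ is contained in $\mathcal E$ by construction. If $\mathcal E$ is normal, then $Aut_{\mathcal E}(U)=D(U)$. The Frattini property of $\mathcal E_0$ in $\mathcal E$ then gives $\mathcal E_0=\mathcal E$. ∎

In particular, every weakly normal subsystem contains a normal subsystem with the same support. For finite $S$ this is a theorem of Craven [Cr].

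**Definition 2.7.** Let $\mathcal E_i$ be weakly normal over $U_i$, for $i=1,2$. Then $Q\mapsto A_{\mathcal E_1}(Q)\cap A_{\mathcal E_2}(Q)$ is a normal datum over $U_1\cap U_2$. Its normal subsystem is denoted $\mathcal E_1\wedge\mathcal E_2$, as in [As2]. It is contained in both $\mathcal E_1$ and $\mathcal E_2$.

## Section 3: Centralizers

In this section $\mathcal E$ is normal in $\mathcal F$ with support $U$, and $A=A_{\mathcal E}$. Let $\Gamma$ be the set of fully normalized $U$-centric subgroups. Note that each member of $Aut_{\mathcal F}(U)$ extends to $\widetilde U$.

**Lemma 3.1.** *Let $P\in\Gamma$.*

(a) *Let $\alpha$ be a $p'$-element of $A(\widetilde P)$. Then $x\mapsto[x,\alpha]$ is a homomorphism $C_S(P)\to Z(P)$ which is constant on $C_{\mathcal F}(P)$-classes.*

(b) *$C_{\mathcal F}(P)$ is generated by $Inn(C_S(P))$ together with automorphisms of subgroups $Y$ which extend to $p'$-elements of $Aut_{\mathcal F}(YN_U(P))$ that centralize $N_U(P)$.*

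*Proof.* Let $Y$ be fully normalized, centric and radical in $C_{\mathcal F}(P)$. Then $Z(P)\le Y$, and $PY$ is $\mathcal F$-centric because $P$ is receptive. Identify the automizer of $Y$ in $C_{\mathcal F}(P)$ with $H=C_{Aut_{\mathcal F}(PY)}(P)$. The group $C_H(PY/P)$ is a normal $p$-subgroup of $H$, so:

(\*) If $\sigma\in Aut_{\mathcal F}(PY)$ and $[PY,\sigma]\le P$, then $[H,\sigma]\le Aut_Y(PY)$.

In (a) we have $[C_S(P),\alpha]\le C_U(P)=Z(P)$. So the given map is a homomorphism, and $\alpha$ normalizes $Y$ and centralizes $Aut_Y(PY)$. Then $\alpha$ centralizes $H$, by (\*) and 1.2(a). Hence $[xh,\alpha]=[x,\alpha]h=[x,\alpha]$ for $x\in Y$ and $h\in H$. Now (a) follows from 1.1(c).

Next apply (\*) to $c_u$ for $u\in N_U(P)$. It shows that $H$ normalizes $Aut_{YN_U(P)}(PY)$. Each $p'$-element of $H$ therefore extends to $YN_U(P)$. The extension normalizes $YN_U(P)\cap U=N_U(P)$, and centralizes it by 1.2(b). Point (b) follows from 1.1(c). ∎

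**Lemma 3.2.** *Let $R$ be the group of all $x\in C_S(U)$ such that every $Aut_{\mathcal F}(\widetilde U)$-conjugate of $x$ is fixed by all $p'$-elements of $A(\widetilde P)$, for all $P\in\Gamma$. Then $R=C_S(\mathcal E)$, $\mathcal E$ centralizes $R$, and $\mathfrak{foc}(C_{\mathcal F}(U))\le R$.*

*Proof.* The last assertion of 2.5 shows that $\mathcal E$ centralizes $R$. Conversely, let $x\in C_S(\mathcal E)$ and let $\alpha$ be a $p'$-element of $A(\widetilde P)$. Since $\alpha|_P$ has an extension which fixes $x$, the elements $x$ and $x\alpha$ are conjugate in $C_{\mathcal F}(P)$. By 3.1(a), $\alpha$ then fixes $[x,\alpha]$, and hence fixes $x$. As $C_S(\mathcal E)$ is $Aut_{\mathcal F}(\widetilde U)$-invariant, we obtain $x\in R$.

The group $\mathfrak{foc}(C_{\mathcal F}(U))$ is also $Aut_{\mathcal F}(\widetilde U)$-invariant, and it is centralized by each such $\alpha$, by 3.1(a). ∎

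Let $X\le R$ and $P\le U$. Call a morphism on $PX$ *split* if it is an $\mathcal E$-morphism on $P$, extended by the identity on $X$, followed by a restriction of an $\mathcal F$-morphism on $UX$.

A morphism on $UX$ is a restriction of a member of $Aut_{\mathcal F}(\widetilde U)$ followed by a morphism which centralizes $U$. So it maps $X$ into $R$, by 3.2. It follows that split morphisms map $X$ into $R$, and that they are closed under composition, inversion and restriction.

**Lemma 3.3.** *If $P$ is $U$-centric and $X\le R$, then every $\mathcal F$-morphism $\phi$ on $PX$ is split.*

*Proof.* Use induction on $P$, where we may assume $P=\bar P<U$. By the Frattini property and 3.2, some split morphism $\sigma$ agrees with $\phi$ on $P$. Replacing $\phi$ by $\sigma^{-1}\phi$, we may assume that $\phi$ is the identity on $P$.

Let $\chi$ be a morphism on $N_S(P)$ with $P\chi\in\Gamma$. By induction $\chi$ is split on $N_U(P)X$, so $X\chi\le R$. Factor $\chi^{-1}\phi\chi$ by means of 3.1(b). Each factor in turn is split: it is either conjugation by an element of $S$, or it extends to $N_U(P\chi)$ and induction applies.

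In particular $X\phi\chi\le R$. Then $\chi^{-1}$ is split on $(N_U(P)\chi)(X\phi\chi)$, again by induction. Thus $\phi$ is split. ∎

**Theorem 3.4.** *The group $R$ is strongly closed. It is the support of a normal subsystem $C_{\mathcal F}(\mathcal E)$ which commutes with $\mathcal E$ and contains every saturated subsystem that commutes with $\mathcal E$.*

*Proof.* Strong closure follows from 3.3, 1.6(a) and 1.1(c). Each $Q\in\Delta_R$ contains $U$. Set
$$A'(Q)=\{\alpha\in Aut_{\mathcal F}(Q)\mid [U,\alpha]=1,\ [Q,\alpha]\le R\}.$$
Suppose that $\alpha$ is a $p'$-element of $Aut_{\mathcal F}(Q)$ which centralizes $U$. Then $[Q,\alpha]\le C_Q(U)$, and $[C_Q(U),\alpha]\le R$ by 3.2. So $\alpha\in A'(Q)$ by 1.2(a). Thus $A'$ is a normal datum over $R$.

Let $C_{\mathcal F}(\mathcal E)$ be its normal subsystem. Members of $Aut_{\mathcal F}(R)$ extend to $RC_S(R)\ge U$. So $C_{\mathcal F}(\mathcal E)$ centralizes $U$, by the last assertion of 2.5.

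A saturated subsystem which commutes with $\mathcal E$ has its support in $R$. By 1.1(c) it remains to consider a $p'$-automorphism $\beta$ of some $P\le R$ which extends in $\mathcal F$ to centralize $U$. Using a morphism on $PC_S(P)$, take $P$ to be fully centralized. Extend $\beta$ to some $\alpha\in Aut_{\mathcal F}(\widetilde P)$.

Then $\alpha|_U$ is a $C_{\mathcal F}(P)$-automorphism which normalizes $Aut_{C_S(P)}(U)$. It therefore extends to some $\delta\in Aut_{\mathcal F}(\widetilde P)$ which centralizes $P$. The $p'$-part of $\alpha\delta^{-1}$ lies in $A'(\widetilde P)$ and extends $\beta$. Hence $\beta$ is in $C_{\mathcal F}(\mathcal E)$. ∎

Let $\mathcal E_1$ and $\mathcal E_2$ be commuting saturated subsystems, with supports $U_1$ and $U_2$. Their *product* $\mathcal E_1\mathcal E_2$ is the subsystem over $U_1U_2$ whose morphisms are the restrictions of the maps $x_1x_2\mapsto(x_1\phi_1)(x_2\phi_2)$ with $\phi_i$ in $\mathcal E_i$.

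**Proposition 3.5.** *The product of two commuting normal subsystems is normal.*

*Proof.* In the direct product $\mathcal E_1\times\mathcal E_2$, a product of good subgroups is good, and the continuity axiom is inherited from the factors. Apply 1.5, with $P'$ the product of the projections of $P$. It follows that $\mathcal E_1\times\mathcal E_2$ is saturated. Its quotient by the antidiagonal copy of $U_1\cap U_2$ is $\mathcal E_1\mathcal E_2$, which is therefore saturated.

Let $Q\in\mathcal F^{cr}$. Set $P=Q\cap U_1U_2$ and $P_i=PU_{3-i}\cap U_i$. The group $N_{P_i}(Q)$ centralizes $Q/(Q\cap U_i)$, and it acts on $Q\cap U_i$ as a subgroup of $Aut_Q(Q\cap U_i)$. So $P_i\le Q$ by 1.2. Thus $P=P_1P_2$, where $P_i=Q\cap U_i$ is $U_i$-centric.

Apply 3.3 first to $\mathcal E_1$ and then to $\mathcal E_2$. Each $\mathcal F$-morphism on $P$ is then a morphism of $\mathcal E_1\mathcal E_2$ followed by a restriction of a member of $Aut_{\mathcal F}(U_1U_2)$. By 1.1(c), $U_1U_2$ is strongly closed and $\mathcal E_1\mathcal E_2$ is weakly normal.

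The $p'$-elements of $A_{\mathcal E_i}(U_iC_S(U_i))$ centralize $U_{3-i}$, by 3.2. They provide the extensions required for normality. ∎

**Lemma 3.6.** *Suppose that $\mathcal E$ is perfect. Let $W$ be a strongly closed subgroup such that $\mathcal E$ centralizes $Z=U\cap W$. Then $\mathcal E$ centralizes $W$.*

*Proof.* Let $P$ be $U$-centric, and let $\beta$ be a $p'$-element of $Aut_{\mathcal E}(P)$. We show that $\beta$ extends to centralize $W$. Since $[U,W]\le Z\le P$, we have $W\le N_S(P)$. So we may take $P$ to be fully normalized.

The group $N=C_{Aut_{\mathcal E}(P)}(P/Z)$ is a normal $p$-subgroup of $Aut_{\mathcal F}(P)$, and it contains $[Aut_W(P),\beta]$. Thus $\beta$ normalizes the subgroup $NAut_W(P)$ of $Aut_S(P)$. By 2.2(b), $\beta$ extends to a $p'$-element $\alpha\in A(Q)$ for some $Q\ge W$. Then $[W,\alpha]\le Z$ and $[Z,\alpha]=1$, so $[W,\alpha]=1$.

In particular, $[P,\beta]$ centralizes $W$. Hence $[U,W]=1$ by 1.6(b), and the lemma follows from 1.1(c). ∎

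## Section 4: Components

We identify a subgroup $O\le S$ with the subsystem $\mathcal F_O(O)$. By 1.1(c) and 1.2(c), $O_p(\mathcal F)$ is the largest strongly closed subgroup contained in all members of $\mathcal F^{cr}$. It is a normal subsystem.

Note that there is no infinite descending subnormal chain of subsystems. At each proper step either the support $U$ decreases or, by the Frattini property, the finite outer automizer of $U$ does.

**Lemma 4.1.** *If a subgroup $O$ is weakly normal as a subsystem, then $O\le O_p(\mathcal F)$. If $\mathcal E$ is subnormal in $\mathcal F$, then $O_p(\mathcal E)\le O_p(\mathcal F)$.*

*Proof.* Let $Q\in\mathcal F^{cr}$ and set $P=Q\cap O$. Then $Aut_O(P)$ is normal in $Aut_{\mathcal F}(P)$. The members of $Aut_{\mathcal F}(Q)$ which centralize $Q/P$ and restrict into $Aut_O(P)$ form a normal $p$-subgroup containing $Aut_O(Q)$. So $O\le Q$. The second assertion follows from the first and 1.4(c). ∎

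The support $U$ of a quasisimple system is non-abelian. Otherwise $U$ would be a proper normal subsystem, hence centralized, and the system would not be perfect.

**Lemma 4.2.** *Let $\mathcal K$ be a quasisimple normal subsystem, and let $\mathcal N$ be weakly normal over $W$. Then either $\mathcal K=\mathcal K\wedge\mathcal N$, or $\mathcal K$ centralizes $W$. Distinct quasisimple normal subsystems commute.*

*Proof.* Let $U$ be the support of $\mathcal K$. By 1.4(b) and 2.6, $\mathcal K\wedge\mathcal N$ contains a normal subsystem of $\mathcal K$ with support $U\cap W$. If that subsystem is proper, then $\mathcal K$ centralizes $U\cap W$, and 3.6 applies.

By the same two results, a quasisimple system has no proper weakly normal subsystem with non-abelian support. So neither of two distinct quasisimple normal subsystems contains the other, and the last assertion follows. ∎

Call a saturated system $\mathcal L$ *semisimple* if it is the product of finitely many quasisimple normal subsystems, its *factors*. Such a system is perfect, and any product of its factors is normal in it, by 3.5. Every quasisimple normal subsystem of $\mathcal L$ is a factor, since otherwise its support would be abelian by 4.2.

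**Lemma 4.3.** *A semisimple weakly normal subsystem $\mathcal L$ of $\mathcal F$ is normal.*

*Proof.* Let $U$ be its support, and let $\mathcal L_0\le\mathcal L$ be the normal subsystem over $U$ given by 2.6. Work within $\mathcal L$, and let $\mathcal K$ be a factor with support $V$. Then $VC_U(V)=U$, and $\mathcal K=\mathcal K\wedge\mathcal L_0$ by 4.2.

So each $p'$-element of $Aut_{\mathcal K}(V)$ extends to a $p'$-element of $A_{\mathcal K}(U)\cap Aut_{\mathcal L_0}(U)$. The extension centralizes the supports of the other factors, by 3.2. Together with $Inn(U)$, these extensions generate $Aut_{\mathcal L}(U)$. The Frattini property now gives $\mathcal L_0=\mathcal L$. ∎

**Lemma 4.4.** *Let $\mathcal L$ be semisimple and normal in $\mathcal F$, and let $\mathcal N$ be normal over $W$. The factors of $\mathcal L$ whose supports lie in $W$ are contained in $\mathcal L\wedge\mathcal N$. The product $\mathcal L_1$ of the remaining factors is normal in $\mathcal F$ and centralizes $W$.*

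*Proof.* Let $U$ be the support of $\mathcal L$. Apply 4.2 within $\mathcal L$ to the subsystem $\mathcal L\wedge\mathcal N$. This gives the first assertion, and shows that $\mathcal L_1$ centralizes $U\cap W$. As $\mathcal L_1$ is $Aut_{\mathcal F}(U)$-invariant, it is normal in $\mathcal F$ by 1.4(c) and 4.3. Now apply 3.6. ∎

**Theorem 4.5.** *There is a semisimple normal subsystem $E(\mathcal F)$ whose factors are precisely the components of $\mathcal F$.*

*Proof.* We first show:

(\*) If $\mathcal L$ and $\mathcal L'$ are semisimple normal subsystems, then there is a semisimple normal subsystem whose factors include those of both.

Let $U$ be the support of $\mathcal L$. Let $\mathcal L_1$ be the product of the factors of $\mathcal L'$ whose supports are not in $U$. By 4.4, $\mathcal L_1$ is normal and centralizes $U$. Then no factor of $\mathcal L$ has its support in that of $\mathcal L_1$, so $\mathcal L$ and $\mathcal L_1$ commute, again by 4.4. Their product is normal by 3.5, and is semisimple by 1.4 and 4.3.

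Let $\mathcal K$ be one of the remaining factors of $\mathcal L'$. Then $\mathcal K\le\mathcal L\wedge\mathcal L'$. Its support is a non-abelian subgroup of $U$, so it is not centralized by some factor $\mathcal J$ of $\mathcal L$. By 4.4, also $\mathcal J\le\mathcal L\wedge\mathcal L'$. Both $\mathcal J$ and $\mathcal K$ are normal in $\mathcal L\wedge\mathcal L'$, by 1.4(b) and 4.3. So $\mathcal J=\mathcal K$ by 4.2, and (\*) holds.

There is no infinite sequence of pairwise commuting non-abelian subgroups $V_i$ of $S$, since the groups $C_S(V_1\cdots V_n)$ would strictly decrease. So (\*) gives a semisimple normal subsystem $E(\mathcal F)$ whose factors include those of all the others. Its factors are components.

Conversely, let $\mathcal K$ be a component. If $\mathcal K=\mathcal F$, then it is a factor of $E(\mathcal F)$. Otherwise it is a component of a proper normal subsystem $\mathcal M$. By induction along subnormal chains, it is a factor of $E(\mathcal M)$. Since $E(\mathcal M)$ is normal in $\mathcal F$ by 1.4(c) and 4.3, the proof is complete. ∎

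**Theorem 4.6.** *Set $O=O_p(\mathcal F)$. Then $E(\mathcal F)$ centralizes $O$, and $F^*(\mathcal F)=OE(\mathcal F)$ is normal. Let $T$ be its support.*

(a) *$C_S(F^*(\mathcal F))\le O$.*

(b) *$C_{\mathcal F}(T)$ is the fusion system of the $p$-group $C_S(T)$, and $N_{\mathcal F}(T)$ is constrained.*

(c) *$T$ contains the maximal torus $S_0$ of $S$.*

*Proof.* By 1.6(b), no component is contained in the subsystem $O$. So the opening assertions follow from 4.4 and 3.5.

Assume that (a) is false. By 3.4 we may choose a subnormal subsystem $\mathcal K$ of $C_{\mathcal F}(F^*(\mathcal F))$ whose support $V$ is not in $O$, while the support of each proper normal subsystem of $\mathcal K$ is in $O$. Note that $\mathcal K$ centralizes $V\cap O$.

The full automizers in $\mathcal K$ form a normal datum over $\mathfrak{foc}(\mathcal K)$. So if $\mathcal K$ is not perfect, then $\mathfrak{foc}(\mathcal K)\le V\cap O$. In that case $\mathcal K$ has no non-trivial $p'$-automorphisms, by 1.2(a). Then $\mathcal K=V$, and $V\le O$ by 4.1, contrary to our choice.

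Thus $\mathcal K$ is perfect, and is a component of $\mathcal F$. Then $V\le T\cap C_S(T)$ is abelian. This contradiction proves (a).

By (a) and 3.2, $\mathfrak{foc}(C_{\mathcal F}(T))\le Z(T)$. So $C_{\mathcal F}(T)$ has no non-trivial $p'$-automorphisms. Now $TC_S(T)\le O_p(N_{\mathcal F}(T))$ by 1.4(b) and 4.1, and (b) holds.

The group $Aut_{\mathcal F}(S_0)$ is finite, and it induces every $\mathcal F$-morphism between subgroups of $S_0$ [BLO1, 2.4]. By Maschke's theorem over $\mathbb Q_p$, there is an invariant subtorus $Y$ such that $S_0=Y(S_0\cap T)$ and $Y\cap T$ is finite. Every $\mathcal F$-morphism $\alpha$ on $Y$ maps $Y$ to itself. If $[Y,\alpha]\le T$, then $[Y,\alpha]$ is both finite and divisible, and so is trivial.

This applies to conjugation by elements of $T$, and then to the automorphisms which define $R$ in 3.2. Hence $Y\le C_S(F^*(\mathcal F))\le T$, and (c) holds. ∎

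## Section 5: $E$-balance

Let $T$ be the support of $F^*(\mathcal F)$, and set $A=A_{F^*(\mathcal F)}$. In order to restrict $A$ to a normalizer subsystem, we first extend it to all centric subgroups.

**Lemma 5.1.** *$\mathcal F^{cr}\subseteq\Delta_T$.*

*Proof.* We show by induction on $P$:

(\*) Let $P$ be $T$-centric and normal in $Q\le S$. Then each $p'$-element $\alpha$ of $Aut_{\mathcal F}(Q)$ which centralizes $P$ is trivial.

We may assume that $P=\bar P$ and that $P$ is fully normalized. Then $C_{\mathcal F}(P)$ is the fusion system of $C_S(P)$. This is 4.6(b) if $P=T$, and it follows from 3.1(b) and induction otherwise. Thus $\alpha$ centralizes $C_Q(P)$, which contains $[Q,\alpha]$. So (\*) follows from 1.2(a).

For $Q\in\mathcal F^{cr}$, (\*) and 1.6(a) show that the centralizer of $Q\cap T$ in $Aut_{\mathcal F}(Q)$ is a $p$-group. So $C_S(Q\cap T)\le Q$ by 1.2(c). ∎

**Lemma 5.2.** *The datum $A$ extends to all $\mathcal F$-centric subgroups $Q$ in such a way that (N1) and (N2) hold, and such that each member of $A(Q)$ restricts on $Q\cap T$ to a morphism of $F^*(\mathcal F)$.*

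*Proof.* We use induction on $Q$, treating the case $Q=Q^\bullet$ first at each stage. Let $Q\notin\Delta_T$.

If $Q<Q^\bullet$, set $Q^+=Q^\bullet$. If $Q=Q^\bullet$, take $Q$ to be fully normalized, and let $Q^+$ be the preimage of $O_p(Aut_{\mathcal F}(Q))$ in $N_S(Q)$. Then $Q^+>Q$ by 5.1. In either case, isomorphisms between such subgroups $Q$ extend to the groups $Q^+$.

Define $A(Q)$ to be the restriction of $N_{A(Q^+)}(Q)$, and transport this group to the conjugates of $Q$. Everything except (N2) is then inherited from $Q^+$.

By 1.2(b), two $p'$-automorphisms of a subgroup $R$ which agree on a centric subgroup lie in $A(R)$ together or not at all. In particular, (N2) holds for the pair $Q\le Q^+$.

Now let $Q<R$ and $\alpha$ be as in (N2). If $Q<Q^\bullet$, use the pairs
$$Q\le Q^\bullet\le R^\bullet\ge R.$$
If $Q=Q^\bullet$, then (N2) holds for $N_R(Q)\le R$ by induction. So we may assume that $Q\trianglelefteq R$ and that $Q$ is fully normalized. Then $\alpha|_Q$ extends to a $p'$-automorphism of $RQ^+$ which normalizes $R$ and $Q^+$. We may replace $\alpha$ by the restriction of this extension to $R$. Now use the pairs
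$$Q\le Q^+\le RQ^+\ge R.\qquad∎$$

**Lemma 5.3.** *Let $X$ be fully normalized. Then $N_{\mathcal F}(X)$ has a normal subsystem over $N_T(X)$ which is contained in $F^*(\mathcal F)$.*

*Proof.* Let $Q$ be centric in $N_{\mathcal F}(X)$. Then $QX$ is $\mathcal F$-centric, since the normalizer of any conjugate of $X$ can be carried into $N_S(X)$. Let $A_X(Q)$ consist of the restrictions to $Q$ of those members of $A(QX)$ which normalize both $Q$ and $X$.

By 1.2(b), a $p'$-element of $Aut_{\mathcal F}(QX)$ which normalizes $Q$ and $X$ lies in $A(QX)$ if and only if its restriction lies in $A_X(Q)$. So $A_X$ is a normal datum over $N_T(X)$, by 5.2. The generators of its normal subsystem lie in $F^*(\mathcal F)$. ∎

The passage from $X$ to $XN_T(X)$ in the next proof is borrowed from [Ch1, 9.9].

**Theorem 5.4.** *If $X$ is fully normalized, then every component of $N_{\mathcal F}(X)$ is contained in $E(\mathcal F)$.*

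*Proof.* Call a fully normalized subgroup $X$ *bad* if some component of $N_{\mathcal F}(X)$ has its support not in $T$. Suppose that $X$ is bad, with $|X^\bullet|$ maximal. Let $\mathcal L$ be the product of all such components. By 4.4 and 5.3, $\mathcal L$ is normal in $N_{\mathcal F}(X)$ and centralizes $N_T(X)$. It centralizes $X$ by 4.6, and so it centralizes $XN_T(X)$ by 3.2. We claim:

(\*) If $Y\ge X$ is fully centralized and $\mathcal L\le C_{\mathcal F}(Y)$, then each fully normalized conjugate $Y_1$ of $Y$ is bad.

Indeed, $\mathcal L$ is normal in $C_{\mathcal F}(Y)$ by 1.4(b) and 4.3. An $\mathcal F$-morphism induces an isomorphism $C_{\mathcal F}(Y)\to C_{\mathcal F}(Y_1)$, and $E(C_{\mathcal F}(Y_1))$ is normal in $N_{\mathcal F}(Y_1)$ by 1.4 and 4.3. As $T$ is strongly closed, (\*) follows.

Since $C_{\mathcal F}(X^\bullet)=C_{\mathcal F}(X)$, (\*) allows us to assume $X=X^\bullet$. Set $Y=XN_T(X)$. Any $\mathcal F$-morphism $\phi$ on $Y$ can be followed by a morphism on $N_S(X\phi)$ which returns $X\phi$ to $X$. The latter carries $Y\phi$ to $Y$, and $C_S(Y\phi)$ into $C_S(Y)$. So $Y$ is fully centralized.

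By (\*) and maximality we have $Y=X$, and hence $T\le X$. Then $\mathcal L\le C_{\mathcal F}(T)$, contrary to 4.6(b) and 1.6(b). Thus no subgroup is bad.

Now let $\mathcal K$ be a component of $N_{\mathcal F}(X)$, for any fully normalized $X$. Then $\mathcal K\le F^*(\mathcal F)$ by 4.4 and 5.3. Let $U$ be the support of $E(\mathcal F)$. Modulo $U$, each morphism of $F^*(\mathcal F)$ is conjugation by an element of $O_p(\mathcal F)$. So $p'$-automorphisms act trivially modulo $U$, and the support of $\mathcal K$ lies in $U$ by 1.6(b). The morphisms of $F^*(\mathcal F)$ between subgroups of $U$ are those of $E(\mathcal F)$, so $\mathcal K\le E(\mathcal F)$. ∎

## Section 6: Theorems A, B, and C

Theorem A is given by 3.2 and 3.4. Theorem B is given by 4.2, 4.5 and 4.6. Theorem C is 5.4.

If $\mathcal F$ has no components, then 4.6(a) says that $O_p(\mathcal F)$ is self-centralizing. Conversely, the support of a component is a non-abelian subgroup which centralizes $O_p(\mathcal F)$, so a constrained system has no components.
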